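# When convex order determines the possible laws of a sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum of random variables with given margins is dominated in convex order by their comonotonic sum. We study when this is the only restriction on its law. For $n$ copies of a law $F$, we prove that this happens for some $n$, equivalently for all large $n$, if and only if $F$ is a doubling measure on a compact interval. For densities bounded above and below we find the sharp number of summands, both for equal and for unequal margins. This settles a conjecture of Mao, Wang and Wang. For two uniform summands we prove that convex order is the only restriction on laws of density at most $2$. The constant is optimal, and the result answers a question of Chaudhary and Khandelwal. We apply it to rank displacements and to X-rays of permutations.

## 1. Introduction

Let $U,V$ be uniform on $[0,1]$, with arbitrary dependence. Ansari and Rockel [1] found all possible pairs $(\mathbb E|U-V|,\mathbb E|U-V|^2)$, and hence the exact region of Spearman's footrule and Spearman's rho. They also found the constants that $|U-V|$ can equal. Both results are special cases of a basic question about distributions with given margins: which *laws* can $U-V$, or any sum with prescribed margins, have?

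For laws $F_1,\dots,F_n$ with finite means, put
$$\mathcal D=\{\operatorname{law}(X_1+\dots+X_n):X_i\sim F_i\}.$$
This set is convex and weakly closed. Write $Q_F$ for the quantile function of $F$, and let $\mathcal C$ be the set of laws $\mu$ such that
$$\int_0^uQ_\mu\ \ge\ \sum_{i=1}^n\int_0^uQ_{F_i}\quad(0\le u\le1),\qquad\text{with equality at }u=1.\tag{1}$$
These are the laws dominated in convex order ($\le_{\rm cx}$) by the comonotonic sum, and it is classical that $\mathcal D\subseteq\mathcal C$. If $\mu$ has finite support and the correct mean, it suffices to check (1) at the jumps of $Q_\mu$, because the right side is convex. For $n$ equal margins $F$ we write $\mathcal D_n(F)$ and $\mathcal C_n(F)$.

### Previous results

* Whether $\mathcal D$ contains a point mass is the problem of joint mixability. Wang and Wang solved it for monotone densities [14, 15]. For equal margins on $[0,1]$, a density at least $3/n$ is sufficient [12].
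* Mao and Wang [9] showed that $\mathcal D_n(F)$ and $\mathcal C_n(F)$ agree asymptotically after normalization, and that they differ for two uniform margins.
* Mao, Wang and Wang [10] proved $\mathcal D=\mathcal C$ for $n\ge3$ standard uniform margins. This was the first description of $\mathcal D$ for any continuous margins. They conjectured that "for general margins on bounded intervals with sufficient smoothness, there is a dimension $n$ above which $\mathcal D_n$ equals $\mathcal C_n$", and called this "out of reach by current techniques".
* For two standard uniform margins, Chaudhary and Khandelwal [4] described $\mathcal D$ by an infinite family of dual inequalities. They proved that (1) suffices when $\mu$ has density at most $1$, and that no density bound above $2$ makes it sufficient. Their main open question is whether it suffices at density $2$.

### New results

Call $F$ *doubling* if it is atomless, its support is a compact interval, and for some $\gamma>0$ each half of each subinterval $I$ of the support has mass at least $\gamma F(I)$.

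**Theorem A.** *For a nondegenerate law $F$ with finite mean, the following are equivalent:*

1. *$\mathcal D_n(F)=\mathcal C_n(F)$ for some $n$;*
2. *$\mathcal D_n(F)=\mathcal C_n(F)$ for all sufficiently large $n$;*
3. *$F$ is doubling.*

*The threshold in statement 2 can be taken to depend only on $\gamma$.*

For equal margins, this identifies the exact hypothesis under which the conjecture of [10] holds. It covers all positive continuous densities on a compact interval, all beta laws, and some singular laws. It excludes the $C^\infty$ density proportional to $e^{-1/x}$ on $[0,1]$.

**Theorem B.** *Let $n\ge3$ and $0<a\le b$. Suppose each $F_i$ has a density that takes values in $[a,b]$ on a compact interval $I_i$ and vanishes elsewhere. Then $\mathcal D=\mathcal C$ in each of the following cases:*

*(i) $F_1=\dots=F_n$ and $b/a\le (n-1)^2/2$;*

*(ii) the margins are arbitrary and $b/a\le n-1$.*

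*Both bounds on $b/a$ are optimal for every $n\geq3$.*

The theorem of [10] is the case $a=b$.

**Theorem C.** *Let $\mu$ have density at most $2$. There exist standard uniform $U,V$ with $U+V\sim\mu$ if and only if $\mu\le_{\rm cx}\mathcal U[0,2]$.*

Section 6 derives two consequences for ranks.

**Corollary D.** *A law $\nu$ on $[0,1]$ with density at most $4$ is the law of $|U-V|$ under some copula if and only if*
$$\int(z-t)_+\,d\nu(z)\le\tfrac12(1-t)^2\qquad(0\le t\le1).$$
*The constant $4$ is optimal.*

**Corollary E.** *Let $z_1\le\dots\le z_N$ be integers, no value occurring more than twice, such that $\sum_{i\le k}z_i\ge k(k+1)$ for all $k$, with equality at $k=N$. Then there are permutations $\sigma,\tau$ of $\{1,\dots,N\}$ with $\sigma(i)+\tau(i)=z_i$ for all but $o(N)$ indices, uniformly in $z$. This fails if values may occur three times.*

Bebeacua, Mansour, Postnikov and Severini [3] conjectured that an exact solution exists when the $z_i$ are distinct. The fractional version of that statement is in [4]. Corollary E is an asymptotic version at the largest possible multiplicity. We do not prove the exact conjecture.

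### Method

We minimize $\mathbb E(X_1+\dots+X_n-S)^2$ over all couplings with $S\sim\mu$. Variance minimization is an established approach to constant sums [13], and second-order conditions are standard in multi-marginal transport [11]. The new step is to count the points at which a dual potential has a given slope. The count forces the potentials of the summands to be concave, and then (1) forces the minimum to be zero. This proves Theorems B and C. Theorem A needs an additional multiscale argument.

## 2. The variational argument

Throughout this section, each $F_i$ ($1\le i\le n$) has a bounded density $p_i$ that is positive on a compact interval $I_i$ and zero elsewhere. We fix $\mu\in\mathcal C$ with a bounded density. Let $F_0$ be the law of $-S$ for $S\sim\mu$, let $p_0$ be its density, and let $I_0$ be a compact interval containing its support.

Choose $X=(X_0,\dots,X_n)$ with $X_i\sim F_i$ that minimizes $\mathbb ET^2$, where
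$$T=X_0+X_1+\dots+X_n.$$
A minimizer exists by compactness. If $T=0$ almost surely, then $\mu\in\mathcal D$.

### 2.1 Potentials

Multi-marginal Kantorovich duality for a continuous cost on a product of compact intervals [7] gives continuous functions $f_i$ on $I_i$ such that
$$\sum_{i=0}^nf_i(x_i)\le\frac12\Big(\sum_{i=0}^nx_i\Big)^2\tag{2}$$
everywhere, with equality almost surely at $x=X$.

Replace each $f_i$ in turn by the largest function that (2) allows. Both properties persist. Now $f_i(x)-x^2/2$ is an infimum of affine functions with bounded slopes, so it is concave and Lipschitz.

If $F_1=\dots=F_n$, we average the coupling and the potentials over permutations of $1,\dots,n$. In that case we may therefore assume that $f_1=\dots=f_n$ and that the law of $X$ is invariant under these permutations.

Let $g_i$ be the right derivative of $f_i$ in the interior of $I_i$. It is bounded, and
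$$x\mapsto x-g_i(x)\quad\text{is nondecreasing}.\tag{3}$$
Thus $g_i$ is differentiable almost everywhere, with integrable derivative. Where $g_i$ is differentiable, $f_i$ has a second-order Taylor expansion. Almost surely every $X_i$ is such a point. The first- and second-order conditions for equality in (2) then give, almost surely,
$$g_i(X_i)=T\quad(0\le i\le n),\qquad \sum_{i=0}^n g_i'(X_i)s_i^2\le\Big(\sum_{i=0}^n s_i\Big)^2\quad(s\in\mathbb R^{n+1}).\tag{4}$$

Call a point of differentiability of $g_i$ *rising* if $g_i'>0$ there, *falling* if $g_i'<0$, and *regular* in either case. At a regular point put $v_i(x)=1/|g_i'(x)|$. Let $\Omega$ be the event that at least one of $X_1,\dots,X_n$ is rising.

**Lemma 1.** *If $\mathbb P(\Omega)=0$, then $\mu\in\mathcal D$.*

*Proof.* Let $1\le i\le n$. Since $p_i>0$, we have $g_i'\le0$ almost everywhere. The integral of the derivative of a nondecreasing function is at most its increment. So (3) gives $g_i(y)-g_i(x)\le\int_x^yg_i'\le0$ for $x<y$. By (4), $T$ is a nonincreasing function of $X_i$.

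Put $q(u)=Q_T(1-u)$, a bounded nonincreasing function. Then $\mathbb E[TX_i]=\int_0^1qQ_{F_i}$. For $S=-X_0$, the rearrangement inequality gives $\mathbb E[TS]\ge\int_0^1qQ_\mu$.

Let $D(u)\ge0$ be the left side of (1) minus the right side. Since $D(0)=D(1)=0$, integration by parts yields
$$\mathbb ET^2=\sum_{i=1}^n\mathbb E[TX_i]-\mathbb E[TS]\le-\int_0^1qD'=\int_0^1D\,dq\le0.\qquad\square$$

It remains to exclude rising points. The next two lemmas constrain them.

**Lemma 2.** *Almost surely, if $X_i$ is rising, then every other coordinate of $X$ is falling and*
$$v_i(X_i)\ge1+\sum_{0\le j\le n,\ j\ne i}v_j(X_j).\tag{5}$$

*Proof.* In (4), take $s_i=1$, $s_j=-1$ and all other entries zero. This gives $g_j'(X_j)\le-g_i'(X_i)<0$.

Next let $L$ be the right side of (5). Take $s_i=-L$ and $s_j=v_j(X_j)$ for $j\ne i$. Then (4) reads $L^2/v_i(X_i)-(L-1)\le1$, which is (5). $\square$

We use the area formula in the following form. If $g$ is differentiable at each point of a Borel set $B$ and $\varphi\ge0$ is Borel, then
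$$\int_B\varphi\,|g'|\,dx=\int_{\mathbb R}\ \sum_{x\in B,\ g(x)=t}\varphi(x)\,dt.\tag{6}$$
This follows from the Lipschitz case, since $B$ splits into countably many sets on which $g$ is Lipschitz [5, 3.1.8 and 3.2.5].

**Lemma 3.** *Let $h_i(t)$ and $k_i(t)$ be the numbers of rising and of falling points with $g_i(x)=t$. For almost every $t$, both are finite and $k_i(t)\le h_i(t)+1$.*

*Proof.* By (6), $\int(h_i+k_i)=\int|g_i'|<\infty$.

Let $\psi:\mathbb R\to[0,1]$ be continuous with compact support, and put $\Psi(t)=\int_{-\infty}^t\psi$. Since $\Psi$ is nondecreasing and $1$-Lipschitz, (3) shows that $x-\Psi(g_i(x))$ is nondecreasing. Hence, for $x<y$,
$$-\int_x^y\psi(g_i)\,g_i'\le\Psi(g_i(x))-\Psi(g_i(y))\le\int_{\mathbb R}\psi.$$
Let $x,y$ tend to the endpoints of $I_i$ and apply (6). We obtain $\int\psi\,(k_i-h_i)\le\int\psi$ for every such $\psi$. $\square$

### 2.2 Reduction to a finite configuration

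**Lemma 4.** *Suppose $\mathbb P(\Omega)>0$. Then there are a level $t$, at which the conclusion of Lemma 3 holds for all $i$, and a nonzero finite measure $w$ on finitely many tuples $(x_0,\dots,x_n)$, with the following properties.*

*(a) Each tuple satisfies $\sum_i x_i=t$ and $g_i(x_i)=t$ for all $i$. Exactly one of $x_1,\dots,x_n$ is rising, all other coordinates are falling, and (5) holds.*

*(b) For each $i\geq0$ and each regular point $x$ with $g_i(x)=t$,*
$$w\{x_i=x\}\le p_i(x)v_i(x).$$
*Equality holds if $i\ge1$ and $x$ is rising.*

*(c) If $F_1=\dots=F_n$, then $w$ is invariant under permutations of $x_1,\dots,x_n$.*

*Proof.* Let $B$ be a Borel set of regular points of $g_i$, and let $J\subseteq\mathbb R$ be Borel. By (4) and (6),
$$\mathbb P(X_i\in B,\ T\in J)=\int_J\ \sum_{x\in B,\ g_i(x)=t}p_i(x)v_i(x)\,dt.\tag{7}$$
On $\Omega$ all coordinates are regular, so the law of $T$ restricted to $\Omega$ is absolutely continuous. Disintegrating along $T$, write
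$$\mathbb P(\{X\in\cdot\}\cap\Omega)=\int w_t(\cdot)\,dt.$$
For almost every $t$, the finite measure $w_t$ has property (a) by Lemma 2. It has finite support by Lemma 3, and property (c) by uniqueness of disintegration.

For fixed $B$, (7) shows that for almost every $t$ the mass $w_t\{x_i\in B\}$ is at most the integrand in (7). Equality holds if $i\ge1$ and $B$ consists of rising points, because then $\{X_i\in B\}\subseteq\Omega$. Apply this to the rising points, and to the falling points, in each interval with rational endpoints. Almost every level contains only finitely many regular points, so (b) follows for almost every $t$.

Finally, $w_t\ne0$ for a set of $t$ of positive measure. $\square$

## 3. Proof of Theorem C

Only sufficiency needs proof. Apply Section 2 with $n=2$, $p_1=p_2=1$ and $p_0\le2$. By Lemma 1, it is enough to show that the configuration of Lemma 4 cannot exist. Write $v=v_1=v_2$.

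For a rising point $x$ and a falling point $y$ of $g_1=g_2$ at level $t$, put
$$w_{xy}=w\{x_1=x,\ x_2=y\},\qquad r_x=\sum_yw_{xy},\qquad c_y=\sum_xw_{xy}.$$
By (b), $r_x=v(x)>0$ and $c_y\le v(y)$.

Suppose $w_{xy}>0$, and let $z=t-x-y$. By (c), the distinct tuples $(z,x,y)$ and $(z,y,x)$ both have mass $w_{xy}$. Hence (b) gives
$$2w_{xy}\le p_0(z)v_0(z)\le2v_0(z).$$
Together with (5), this yields
$$r_x>c_y+w_{xy}\qquad\text{whenever }w_{xy}>0.\tag{8}$$

By Lemma 3, the matrix $(w_{xy})$ has at most one more nonzero column than it has rows. Summing over its positive entries, and using (8) and then Cauchy–Schwarz, we get
$$1\ \ge\ \sum w_{xy}\Big(\frac1{c_y}-\frac1{r_x}\Big)\ >\ \sum\frac{w_{xy}^2}{r_xc_y}\ \ge\ \frac{\big(\sum w_{xy}\big)^2}{\big(\sum_xr_x\big)\big(\sum_yc_y\big)}\ =\ 1.$$
This contradiction proves Theorem C. $\square$

## 4. Proof of Theorem B

Let $\mu\in\mathcal C$. The law with quantile function $(1-\varepsilon)Q_\mu+\varepsilon\sum_iQ_{F_i}$ lies in $\mathcal C$, has bounded density, and tends to $\mu$ as $\varepsilon\downarrow0$. Since $\mathcal D$ is closed, we may assume that $\mu$ has bounded density. Again it suffices to exclude the configuration of Lemma 4.

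Indices now range over $1,\dots,n$. Put $h_i=h_i(t)$ and $H=\sum_ih_i\ge1$. Let $E_i$ be the set of tuples in which $x_i$ is rising. These sets are disjoint. Abbreviate $v_i(x_i)$ to $v_i$. Lemmas 3 and 4(b) give
$$\int_{E_i}\frac{dw}{v_i}\ge ah_i,\qquad \sum_{i\ne j}\int_{E_i}\frac{dw}{v_j}\le b(h_j+1).\tag{9}$$
On $E_i$, Cauchy–Schwarz and (5) give
$$\sum_{j\ne i}\frac1{v_j}\ge\frac{(n-1)^2}{\sum_{j\ne i}v_j}>\frac{(n-1)^2}{v_i}.\tag{10}$$
Integrate (10) over $E_i$, sum over $i$, and use (9):
$$(n-1)^2aH<b(H+n).\tag{11}$$

**Case (i).** All $h_i$ are equal, so $H\ge n$. Then (11) gives $(n-1)^2a<2b$, contrary to the hypothesis.

**Case (ii).** Here $b\le(n-1)a$. If only one $h_i$ is nonzero, then (9) and (10) give $(n-1)^2a<b(n-1)$, a contradiction. So at least two are nonzero.

By (11), $(n-2)H<n$. This forces $n=3$ and $H=2$, say $(h_1,h_2,h_3)=(1,1,0)$. On $E_1$ we have
$$\frac1{v_2}+\frac4{v_3}\ge\frac9{v_2+v_3}>\frac9{v_1}.$$
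On $E_2$ the same holds with the indices $1$ and $2$ exchanged. Integrating, adding and using (9), we get
$$18a<2b+2b+4b\le16a,$$
again a contradiction.

**Optimality of (i).** Let $R>(n-1)^2/2$. Let $F$ have density proportional to $R$ on $[0,1]\cup[n,n+1]$ and to $1$ on $(1,n)$. This law is symmetric about $(n+1)/2$. Its lower half has mean less than $1$, because $-R/2+(n-1)^2/8<0$. Hence
$$\mu=\tfrac12(\delta_n+\delta_{n^2})\in\mathcal C_n(F).$$
If $n$ numbers in $[0,n+1]$ sum to $n$, the largest lies in $[1,n]$. If they sum to $n^2$, the smallest lies in $[1,n]$. So $\mu\in\mathcal D_n(F)$ would imply
$$\frac1n\le F([1,n])=\frac{n-1}{n-1+2R},$$
that is, $2R\le(n-1)^2$. Thus $\mu\notin\mathcal D_n(F)$.

**Optimality of (ii).** Let $F_1$ be uniform on an interval of length $1/a$, and let the other margins be uniform on intervals of length $1/b$. The set $\mathcal C$ contains a point mass, but a constant sum requires $1/a\le(n-1)/b$. $\square$

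## 5. Proof of Theorem A

Statement 2 trivially implies statement 1. We prove that 3 implies 2, and then that 1 implies 3.

### 5.1 Doubling is sufficient

**Lemma 5.** *Let $L\ge1$, $0<\theta<1$, $r>0$ and $n\ge\lceil4L\rceil/\theta$. Let $\nu_1,\dots,\nu_n$ be mean-zero laws on $[-Lr,Lr]$ with $\nu_i\ge\theta\,\mathcal U[-r,r]$ as measures. Then they have a coupling with sum zero.*

*Proof.* Rescale so that $r=1$, and put $k=\lceil4L\rceil\geq4$. Write
$$\nu_i=\tfrac kn\,\mathcal U[-1,1]+\big(1-\tfrac kn\big)\nu_i',$$
where $\nu_i'$ is a mean-zero law on $[-L,L]$.

Fix a set $A$ of $k$ indices. Couple the laws $\nu_i'$, $i\notin A$, one at a time, making each new variable countermonotonic with the preceding sum. If two countermonotonic variables each take values in an interval of length $2L$, so does their sum. The total $Z$ has mean zero, so $|Z|\le2L\le k/2$. Therefore
$$\operatorname{law}(-Z)\le_{\rm cx}\tfrac12(\delta_{-k/2}+\delta_{k/2})\le_{\rm cx}\mathcal U[-k,k].$$
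By Theorem B, we can adjoin $k$ variables with law $\mathcal U[-1,1]$, indexed by $A$, whose sum is $-Z$. Choosing $A$ uniformly at random gives the margins $\nu_i$. $\square$

Let $F$ be doubling. In this subsection, intervals are nondegenerate closed subintervals of its support. Write $F_I$ for $F$ conditioned on $I$, and $m(I)$ for the mean of $F_I$. Put $\eta=\gamma/2$ and $\delta=\eta/12$. Doubling has two consequences:

* $m(I)$ is at distance at least $\eta|I|$ from both endpoints of $I$.
* There is $c=c(\gamma)\in(0,1)$ such that $F(K)\ge cF(I)$ whenever $K\subseteq I$ and $|K|\ge\delta|I|/2$. Indeed, $K$ contains a dyadic subinterval of $I$ of length at least $|K|/4$.

Call $G$ a *block law of scale $\ell$* if
$$G=sF_I+(1-s)F_J,\qquad 0\le s\le1,\quad J\subseteq I,\quad |J|\ge\tfrac12|I|,\quad \ell\le|I|\le2\ell.$$
In particular, every $F_I$ is a block law. Put $\theta=c\eta/4$.

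**Lemma 6.** *Let $G$ be a block law of scale $\ell$ with mean $m$, and put $r=\delta\ell$. There is a random interval $\mathbf K\subseteq I$ such that*
$$r\le|\mathbf K|\le2r,\qquad \mathbb EF_{\mathbf K}=G,\qquad \operatorname{law}\big(m(\mathbf K)-m\big)\ge\theta\,\mathcal U[-r,r].$$

*Proof.* We first find $I'\in\{I,J\}$ that has weight at least $\eta/4$ in the mixture and contains $[m-3r,m+3r]$. Note that $3r\le\eta|I|/4$.

* If $s\ge\eta/4$, take $I'=I$. Both $m(I)$ and $m(J)$, and hence $m$, are at distance at least $\eta|I|/2$ from its endpoints.
* If $s<\eta/4$, take $I'=J$. Then $|m-m(J)|\le\eta|I|/4$, while $m(J)$ is at distance at least $\eta|I|/2$ from the endpoints of $J$.

The map $u\mapsto m([u,u+r])$ is continuous and strictly increasing. So for each $y\in[m-r,m+r]$ there is a unique interval $K_y$ of length $r$ with $m(K_y)=y$, and $K_y\subseteq[m-2r,m+2r]$. Both components of $I'\setminus K_y$ have length at least $r$. Cut each into equal pieces with lengths in $[r,2r]$. Together with $K_y$, these pieces form a partition $\mathcal P_y$ of $I'$. Also fix a partition of the other interval of the mixture into pieces with lengths in $[r,2r]$.

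Now choose a component of the mixture according to its weight. If it is $I'$, choose $y$ uniformly in $[m-r,m+r]$ and use $\mathcal P_y$. Otherwise use the fixed partition. Let $\mathbf K$ be a cell chosen with probability proportional to its $F$-mass.

Then $\mathbb EF_{\mathbf K}=G$. Given $I'$ and $y$, the cell $K_y$ is chosen with probability at least $c$. This gives the last assertion. $\square$

From now on let $n\ge\lceil8/\delta\rceil/\theta$. This bound depends only on $\gamma$.

**Lemma 7.** *For every block law $G$, there are $n$ variables with law $G$ whose sum is constant.*

*Proof.* Let $z$ be $n$ times the mean of $G$. For laws $G_1,\dots,G_n$ on the support of $F$, put
$$\Phi(G_1,\dots,G_n)=\min_{X_i\sim G_i}\mathbb E|X_1+\dots+X_n-z|.$$
By Kantorovich duality, $\Phi$ is a supremum of functionals $\sum_i\int\varphi_i\,dG_i$ with $\varphi_i$ continuous. It therefore satisfies Jensen's inequality for random tuples of laws.

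Let $M(\ell)$ be the supremum of $\Phi$ over tuples of block laws of scale $\ell$ whose means sum to $z$, with $M(\ell)=0$ if there are none. Clearly $M(\ell)\le2n\ell$.

Given such a tuple, apply Lemma 6 to each $G_i$. By Lemma 5 with $L=2/\delta$, the resulting random intervals can be coupled so that $\sum_im(\mathbf K_i)=z$ almost surely. Each $F_{\mathbf K_i}$ is a block law of scale $\delta\ell$. Hence
$$\Phi(G_1,\dots,G_n)\le\mathbb E\,\Phi(F_{\mathbf K_1},\dots,F_{\mathbf K_n})\le M(\delta\ell).$$
Iterating gives $M(\ell)\le M(\delta^j\ell)\le2n\delta^j\ell$ for all $j$. So $M(\ell)=0$, and in particular $\Phi(G,\dots,G)=0$. $\square$

**Lemma 8.** *If $\nu\le_{\rm cx}F_I$ is supported on at most two points, then $\nu$ is the law of an average of $n$ variables with law $F_I$.*

*Proof.* For one point, use Lemma 7. Otherwise write $\nu=q\delta_{y_1}+(1-q)\delta_{y_2}$ with $y_1<y_2$ and $0<q<1$. Let $I=[\alpha,\beta]$ have midpoint $e$, and let $d_0$ be the $q$-quantile of $F_I$. By reflection we may assume $d_0\le e$. Convex order gives
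$$m([\alpha,d_0])\le y_1<m(I).$$

If $y_1\le m([\alpha,e])$, choose $d\in[d_0,e]$ so that $G_1=F_{[\alpha,d]}$ has mean $y_1$. Otherwise put $d=e$, and let $G_1$ be the mixture of $F_{[\alpha,e]}$ and $F_I$ with mean $y_1$. In both cases $G_1$ is a block law. Also $qG_1\le F_I$, because $F_I([\alpha,d])\ge q$.

The density of $G_1$ relative to $F_I$ is constant on each side of $d$, and is at least as large on the left as on the right. Hence
$$G_2=\frac{F_I-qG_1}{1-q}$$
is a mixture of $F_I$ and $F_{[d,\beta]}$. It is thus a block law, and its mean is $y_2$. Apply Lemma 7 to $G_1$ and $G_2$, and mix the two couplings with weights $q$ and $1-q$. $\square$

We finally show that every $\nu\le_{\rm cx}F$ is the law of an average of $n$ variables with law $F$. The reduction to Lemma 8 is the "bi-pooling" description of extreme points [2, 8]. We include the short argument.

Conditional expectations on finite partitions approximate $\nu$ and decrease it in convex order. So we may assume that $\nu$ has finite support. The laws on this finite set that are dominated by $F$ form a compact convex set. Since $\mathcal D_n(F)$ is convex, we may assume that $\nu$ is an extreme point of that set.

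Write $\nu=\sum_{j=1}^kq_j\delta_{y_j}$ with $q_j>0$ and $y_1<\dots<y_k$, and put $t_j=q_1+\dots+q_j$. Besides equality of means, domination says
$$\sum_{i\le j}q_iy_i\ge\int_0^{t_j}Q_F\qquad(1\le j<k).\tag{12}$$
Suppose (12) were strict at both $j$ and $j+1$. Then $(q_j,q_{j+1},q_{j+2})$ could be perturbed slightly in two opposite directions, preserving its total mass, its first moment and all of (12). This contradicts extremality.

The indices of equality in (12) therefore split the atoms into consecutive groups of size one or two. Each group, normalized, is dominated by $F_I$, where $I$ is the corresponding quantile interval. Apply Lemma 8 to each group and mix the couplings. This proves statement 2.

### 5.2 Doubling is necessary

Assume $\mathcal D_n(F)=\mathcal C_n(F)$, and write $Q=Q_F$. For $0<s<t<1$ put
$$\alpha=Q(s+),\qquad\beta=Q(t-),\qquad m=\frac1{t-s}\int_s^tQ.$$
We claim the following local form of the mean condition of [14]:
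$$\min(m-\alpha,\ \beta-m)\ge\frac{\beta-\alpha}n.\tag{13}$$

We may assume $\alpha<\beta$, so that $\alpha<m<\beta$. Replacing $Q$ by $m$ on $(s,t)$ gives a law dominated by $F$. By assumption, it is the law of an average $\bar X$ of variables $X_1,\dots,X_n\sim F$.

We have $\mathbb E(\bar X-\alpha)_+=\mathbb E(X_i-\alpha)_+$. So equality holds almost surely in
$$(\bar X-\alpha)_+\le\frac1n\sum_i(X_i-\alpha)_+.$$
Thus, almost surely, either all $X_i\ge\alpha$ or all $X_i\le\alpha$.

For $\alpha<x<\beta$, we have $\mathbb P(X_1>x)>1-t=\mathbb P(\bar X>m)$. So with positive probability $X_1>x$ and $\bar X\le m$. On this event all $X_i\ge\alpha$, and therefore $nm\ge x+(n-1)\alpha$. Letting $x\uparrow\beta$ proves one half of (13). Reflection proves the other.

We draw three conclusions from (13).

* *$Q$ is bounded.* Fix $s$ and let $t\uparrow1$. Then $m$ stays bounded, and so does $\beta\le\alpha+n(m-\alpha)$. The lower end is symmetric.
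* *$Q$ is continuous.* At a jump $u$, take $(s,t)=(u-\varepsilon,u+\varepsilon^2)$. Then $m-\alpha\to0$, while $\beta-\alpha$ tends to the size of the jump.
* *$Q$ is strictly increasing.* Otherwise take a maximal interval on which $Q$ is constant. Since $F$ is nondegenerate, we may assume after reflection that its right endpoint $u$ is less than $1$. Fix $s$ in its interior and take $t=u+\varepsilon$. Then $\beta>\alpha$ and $m-\alpha\le\varepsilon(\beta-\alpha)/(t-s)$, contradicting (13) for small $\varepsilon$.

Hence $F$ is atomless and its support is a compact interval. By continuity, (13) holds for every subinterval $I=[\alpha,\beta]$ of the support. Consequently
$$\frac{|I|}n\le m-\alpha\le\frac{|I|}{2n}+|I|\,F_I\Big(\Big[\alpha+\frac{|I|}{2n},\ \beta\Big]\Big).$$
So deleting the leftmost fraction $1/(2n)$ of any interval leaves at least a fraction $1/(2n)$ of its mass. After $2n$ such deletions, what remains of $I$ lies in its right half. That half therefore has mass at least $(2n)^{-2n}F(I)$. The left half is symmetric, so $F$ is doubling. $\square$

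## 6. Consequences for ranks

### Proof of Corollary D

Let $\tilde\nu$ be the symmetric law on $[-1,1]$ whose absolute value has law $\nu$. Its density is at most $2$. The stated inequalities say exactly that $\tilde\nu\le_{\rm cx}\mathcal U[-1,1]$. Theorem C, with $V$ replaced by $1-V$, then gives $U-V\sim\tilde\nu$.

Conversely, $\operatorname{law}(U-V)\le_{\rm cx}\mathcal U[-1,1]$ under every copula. Testing with the convex functions $(|z|-t)_+$ gives the inequalities.

For optimality, [1, Proposition 1.6] shows that $\mathbb E|U-V|=3/8$ implies $\operatorname{Var}|U-V|\ge1/192$. This excludes every uniform law with centre $3/8$ and width less than $1/4$. Such a law is supported in $[0,1/2]$, so it satisfies the inequalities, and its density can be arbitrarily close to $4$. $\square$

### Proof of Corollary E

We use Kahn's form of the Frankl–Rödl–Pippenger theorem [6]:

> For every $\varepsilon>0$ there is $\kappa>0$ with the following property. Suppose a $3$-uniform hypergraph has nonnegative edge weights of total $W$, with weight at most $1$ through each vertex and at most $\kappa$ through each pair of vertices. Then it has a matching of size at least $(1-\varepsilon)W$.

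Suppose the first assertion fails. Then there is a sequence of inputs with $N\to\infty$ in which a fixed positive fraction of the indices must always be missed. Along a subsequence, the empirical laws of the $z_i/N$ converge to a law $\mu$. The hypotheses imply that $\mu$ has density at most $2$ and that $\mu\le_{\rm cx}\mathcal U[0,2]$.

Take $U+V\sim\mu$ from Theorem C, and put $J=\lceil N\mu([0,U+V])\rceil$. Then $J$ is uniform on $[N]=\{1,\dots,N\}$. By convergence of quantile functions, $z_J/N\to U+V$ almost surely.

Fix a small $\varepsilon>0$. Let $\Delta$ be independent of $(U,V)$ and uniform on the integers in $[-\varepsilon N,\varepsilon N]$. Put
$$A=\lceil NU\rceil+\Delta,\qquad B=z_J-A.$$
Let $\mathcal G$ be the event that $A,B\in[N]$ and $|z_J-\lceil NU\rceil-\lceil NV\rceil|\le\varepsilon^2N$. For large $N$ we have $\mathbb P(\mathcal G)\ge1-9\varepsilon$.

Clearly $\mathbb P(A=j)\le1/N$. On $\mathcal G$, the equality $B=k$ requires $|\lceil NV\rceil-k|\le(\varepsilon+\varepsilon^2)N$ and, given $(U,V)$, one specific value of $\Delta$. Hence $\mathbb P(B=k,\mathcal G)\le(1+2\varepsilon)/N$ for large $N$.

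Consider the hypergraph on three copies of $[N]$ whose edges are the triples $(i,j,k)$ with $j+k=z_i$. Give such an edge the weight
$$\frac N{1+2\varepsilon}\,\mathbb P(J=i,\ A=j,\ B=k,\ \mathcal G).$$
The weight through each vertex is at most $1$, and the total weight is at least $(1-11\varepsilon)N$. Each edge has weight at most $1/(2\lfloor\varepsilon N\rfloor+1)$, and each pair of vertices lies in at most two edges.

For large $N$, Kahn's theorem gives a matching of size at least $(1-12\varepsilon)N$. It defines partial injections $\sigma(i)=j$ and $\tau(i)=k$, which we extend to permutations. Since $\varepsilon$ is arbitrary, this is a contradiction.

For multiplicity three, put $\varepsilon=1/48$ and
$$P=[0,\tfrac14+\varepsilon]\cup[\tfrac34-\varepsilon,1],\qquad E=(\tfrac12+2\varepsilon,\tfrac34-\varepsilon)\cup(\tfrac54+\varepsilon,\tfrac32-2\varepsilon).$$
Then $P+P$ is disjoint from $E$, and $|E|=3/8>1/3$. For large even $N$, we can thus choose $N$ integers $z_i\in NE$, symmetric about $N+1$, using no value more than three times. They are all at least $N/2+1$. So the required inequalities hold for $k\le N/2$, and by symmetry for all $k$.

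Since $|P|=\frac12+2\varepsilon$, any two permutations have at least $4\varepsilon N-O(1)$ indices with both $\sigma(i)$ and $\tau(i)$ in $NP$. At each such index, $\sigma(i)+\tau(i)\ne z_i$. $\square$

## References

1. J. Ansari and M. Rockel, *The exact Spearman rho–footrule region via optimal transport with applications to finite rankings, mixability, and Chatterjee's rank correlation*, arXiv:2608.20176 (2026).
2. I. Arieli, Y. Babichenko, R. Smorodinsky and T. Yamashita, *Optimal persuasion via bi-pooling*, Theoretical Economics 18 (2023).
3. C. Bebeacua, T. Mansour, A. Postnikov and S. Severini, *On the X-rays of permutations*, Electron. Notes Discrete Math. 20 (2005).
4. P. Chaudhary and K. Khandelwal, *Sums of two dependent uniform random variables: a characterization by joint tail bounds*, arXiv:2610.24197 (2026).
5. H. Federer, *Geometric Measure Theory*, Springer, 1969.
6. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996).
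7. H. G. Kellerer, *Duality theorems for marginal problems*, Z. Wahrsch. Verw. Gebiete 67 (1984).
8. A. Kleiner, B. Moldovanu and P. Strack, *Extreme points and majorization: economic applications*, Econometrica 89 (2021).
9. T. Mao and R. Wang, *On aggregation sets and lower-convex sets*, J. Multivariate Anal. 138 (2015).
10. T. Mao, B. Wang and R. Wang, *Sums of standard uniform random variables*, J. Appl. Probab. 56 (2019); arXiv:1811.11981.
11. B. Pass, *On the local structure of optimal measures in the multi-marginal optimal transportation problem*, Calc. Var. Partial Differential Equations 43 (2012).
12. G. Puccetti, B. Wang and R. Wang, *Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates*, Insurance Math. Econom. 53 (2013).
13. L. Rüschendorf and L. Uckelmann, *Variance minimization and random variables with constant sum*, in Distributions with Given Marginals and Statistical Modelling, Kluwer, 2002.
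14. B. Wang and R. Wang, *The complete mixability and convex minimization problems with monotone marginal densities*, J. Multivariate Anal. 102 (2011).
15. B. Wang and R. Wang, *Joint mixability*, Math. Oper. Res. 41 (2016).
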